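\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Pluriclosed Einstein metrics and a Hermitian\\ analogue of the Goldberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact pluriclosed manifold whose Riemannian metric is Einstein with nonpositive scalar curvature is K\"ahler. This holds in every dimension. In every complex dimension $n\geq3$ the conclusion fails if the scalar curvature is positive, and also if the pluriclosed condition is dropped. For negative scalar curvature and $n\leq 8$, completeness can replace compactness. The proofs rest on a divergence formula for the Chern torsion in which only the Ricci part of the Riemannian curvature occurs. The same formula bounds the torsion of any compact pluriclosed manifold by its Ricci curvature.
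\end{abstract}

\section{Introduction}

A classical question in almost Hermitian geometry is when an Einstein metric compatible with an almost complex structure has to be K\"ahler. Let $(M,J,h)$ be a compact almost Hermitian manifold of real dimension $2n$, with fundamental 2-form $F$, and suppose that $h$ is Einstein. S. I. Goldberg \cite{Gol} conjectured that $h$ is K\"ahler if $dF=0$. K. Sekigawa \cite{Sek} proved this when the scalar curvature $s$ is nonnegative.

If one assumes instead that $J$ is integrable, the favourable sign is the opposite one. C. LeBrun \cite{LeB} showed that a compact Hermitian Einstein surface with $s\leq0$ is K\"ahler. His proof uses the fact that such a metric is conformally K\"ahler, which is special to real dimension four. In higher dimensions, compact Einstein metrics are understood when they are conformally K\"ahler \cite{DM} or locally conformally K\"ahler \cite{MMP}. There are also obstructions to orthogonal complex structures under negativity assumptions on the whole curvature tensor \cite{Gau,HeL}.

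J. Fu and X. Zhou \cite{FZ} derived a number of K\"ahler criteria by comparing $s$ with the $J$-scalar curvature $s_J$ and with the scalar curvatures of the Gauduchon connections. The conjecture on K\"ahler-like connections which they studied was later proved by R. Lafuente and J. Stanfield \cite{LS}. More recently, Q. Wang and F. Zheng \cite{WZ} proved that a compact Hermitian manifold of nonzero constant Chern holomorphic sectional curvature is K\"ahler. These criteria do not apply to Einstein metrics, because the Einstein equation leaves the Weyl tensor free. Even $s_J$ depends on the Weyl tensor.

In this paper we treat \emph{pluriclosed} metrics, also called SKT metrics. These are the Hermitian metrics with $\partial\bar\partial F=0$. In fact we only need the trace of this equation,
\begin{equation}\label{cond}
\Lambda\,\partial\bar\partial F=0,
\end{equation}
where $\Lambda$ is contraction with $F$. For $n\leq3$, condition \eqref{cond} is the pluriclosed condition. For $n\geq4$ it is the weaker condition $\partial\bar\partial F\wedge F^{n-3}=0$. Our main result is the following.

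\begin{thm}\textup{(=Theorem \ref{main}.)}\label{i1}
Let $(M,J,h)$ be a compact Hermitian manifold which is pluriclosed, or more generally satisfies \eqref{cond}. If $h$ is Einstein and $s\leq0$, then $h$ is K\"ahler.
\end{thm}

For $n=2$ this is contained in LeBrun's theorem. To our knowledge it is new for every $n\geq3$. In each of these dimensions there are non-K\"ahler pluriclosed Einstein manifolds with $s>0$, and non-K\"ahler Hermitian Einstein manifolds with $s=0$; see Remark \ref{sharp}. So neither hypothesis can be omitted.

The Goldberg conjecture is false for complete metrics of negative scalar curvature when $n\geq3$ \cite{ADM}. Pluriclosed metrics behave differently. Denote by $B_R$ the geodesic ball of radius $R$ about a fixed point.

\begin{thm}\textup{(=Theorem \ref{complete}.)}\label{i2}
Let $(M,J,h)$ be a complete Hermitian manifold of real dimension $2n$ which satisfies \eqref{cond} and $Ric=\lambda h$. Then $h$ is K\"ahler in each of the following cases.

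(1) $\lambda<0$ and $n\leq8$.

(2) $\lambda<0$ and $\vol(B_R)=O(e^{aR})$ for some $a<4\sqrt{-\lambda}$.

(3) $\lambda=0$ and $\vol(B_R)=O(R^4)$.
\end{thm}

No bound on the torsion or on the sectional curvature is assumed here. The next theorem gives two forms of Theorem \ref{i1} for metrics which need not be Einstein.

\begin{thm}\textup{(=Theorem \ref{quant}.)}
Let $(M,J,h)$ be a compact Hermitian manifold satisfying \eqref{cond}.

(1) For every constant $\lambda<0$,
$$\int_M|dF|^2dv\leq\frac{1}{2|\lambda|}\int_M|Ric-\lambda h|^2dv.$$

(2) The metric $h$ is K\"ahler if and only if $Ric$ is $J$-invariant and the 2-form $Ric(J\cdot,\cdot)$ is closed.
\end{thm}

Like Sekigawa's theorem, these results come from an identity with two more derivatives than the scalar curvature formulas. For an Einstein metric satisfying \eqref{cond}, our identity (Theorem \ref{formula}) reads
\begin{equation}\label{intro}
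\dvg V=|\partial^*\partial F|^2+\frac12|S|^2-\lambda|dF|^2 .
\end{equation}
Here $S$ is the Killing form of the Chern torsion, and the vector field $V$ is a contraction of $\partial^*\partial F$ with $\bar\partial F$. Both parts of the Einstein equation are used. The $J$-invariant part gives a differential equation for $\partial F$, with an error term containing the derivative of the Lee form. The $J$-anti-invariant part turns this error term into the square $\frac12|S|^2$.

Two questions are not answered here. We do not know whether \eqref{cond} can be removed from Theorem \ref{i1} when $s<0$. We also do not classify the pluriclosed Einstein manifolds with $s>0$.

Section 2 expresses the Riemannian Ricci tensor through the Chern connection. Section 3 proves the divergence formula. Sections 4 and 5 apply it to compact and to complete manifolds.

Throughout, $M$ is connected and $n\geq2$. Latin indices run from $1$ to $n$, and a repeated index is summed.

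\section{Ricci curvature of a Hermitian manifold}

In this section we fix notation and compute the two parts of the Riemannian Ricci tensor. Formulas of this kind are known; see \cite{LY,YZ}. We include a proof because the exact coefficients matter.

Let $(M,J,h)$ be a Hermitian manifold, with Levi-Civita connection $\nabla$ and Chern connection $D$. In holomorphic coordinates, the Christoffel symbols of $D$ are $\Gamma_{ij}^k=h^{k\bar l}\partial_ih_{j\bar l}$. The torsion is $T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k$, and the first Chern--Ricci tensor is
$$\rho_{i\bar j}=-\partial_{\bar j}\Gamma_{ik}^k=-\partial_i\partial_{\bar j}\log\det(h_{k\bar l}).$$

Unless coordinates are mentioned, components refer to a local unitary frame $\{u_i\}$ of $T^{1,0}M$, with dual coframe $\{\theta^i\}$. Indices after a comma denote covariant derivatives with respect to $D$. The metric $h$ is extended complex bilinearly. On components we use the Hermitian product $\langle A,B\rangle=A_{i\bar j}\ov{B_{i\bar j}}$, and similarly for tensors of other types. We have
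$$F=\sqrt{-1}\,\theta^i\wedge\ov{\theta^i},\qquad
\partial F=\frac{\sqrt{-1}}2T_{ij}^k\,\theta^i\wedge\theta^j\wedge\ov{\theta^k},\qquad
|dF|^2=T_{ij}^k\ov{T_{ij}^k}.$$

Put $\eta_i=T_{ki}^k$, so that the Lee form is $-(\eta+\bar\eta)$. We shall use the tensors
\begin{equation}\label{defs}
\begin{aligned}
\Phi_{i\bar j}&=\eta_{i,\bar j},& \Psi_{i\bar j}&=T_{ki,\bar k}^j,& U_{i\bar j}&=T_{ik}^j\ov{\eta_k},\\
P_{i\bar j}&=T_{ik}^l\ov{T_{jk}^l},\qquad& Q_{i\bar j}&=T_{kl}^j\ov{T_{kl}^i},\qquad& S_{ij}&=T_{ik}^lT_{jl}^k,
\end{aligned}
\end{equation}
and the combination
\begin{equation}\label{Xi}
\Xi=\Psi+U-\frac12Q.
\end{equation}
For a tensor $A=(A_{i\bar j})$, write $A^*_{i\bar j}=\ov{A_{j\bar i}}$. The tensors $P$ and $Q$ are Hermitian and nonnegative, and $S$ is symmetric.

Next, write $\sqrt{-1}\partial\bar\partial F=\frac14\Theta_{ik\bar j\bar l}\,\theta^i\wedge\theta^k\wedge\ov{\theta^j}\wedge\ov{\theta^l}$. In holomorphic coordinates,
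$$\Theta_{ik\bar j\bar l}=\partial_{\bar j}(\partial_ih_{k\bar l}-\partial_kh_{i\bar l})-\partial_{\bar l}(\partial_ih_{k\bar j}-\partial_kh_{i\bar j}).$$
Hence, in a unitary frame,
\begin{equation}\label{Theta}
\Theta_{ik\bar j\bar l}=T_{ik,\bar j}^l-T_{ik,\bar l}^j+T_{ik}^m\ov{T_{jl}^m},\qquad
\ov{\Theta_{ik\bar j\bar l}}=\Theta_{jl\bar i\bar k}.
\end{equation}
The trace $L_{k\bar l}=\Theta_{ik\bar i\bar l}$ therefore satisfies
\begin{equation}\label{L}
L=\Psi-\Phi+P,\qquad L^*=L.
\end{equation}
Condition \eqref{cond} says that $L=0$.

Let $Ric$ be the Ricci tensor of $\nabla$, and set
$$Ric'_{i\bar j}=Ric(u_i,\bar u_j),\qquad Ric''_{ij}=Ric(u_i,u_j).$$
Thus $Ric$ is $J$-invariant exactly when $Ric''=0$.

\begin{prop}\label{ricci}
On any Hermitian manifold,
\begin{align}
2Ric''_{ij}&=\eta_{i,j}+\eta_{j,i}-S_{ij},\label{R20}\\
2Ric'&=2\rho-\Xi-L-\Phi^*-U^*.\label{R11}
\end{align}
The Riemannian divergence of a vector field $V=V^ku_k$ is
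\begin{equation}\label{div}
\dvg V=V^k_{\ ,k}-\eta_kV^k.
\end{equation}
\end{prop}

\begin{proof}
We have $\nabla_XY=D_XY+\gamma(X,Y)$, where $\gamma$ is the real tensor given by
\begin{equation}\label{gamma}
\gamma(u_i,u_j)=-\frac12T_{ij}^mu_m,\qquad
\gamma(\bar u_j,u_i)=\frac12\ov{T_{jm}^i}\,u_m+\frac12T_{im}^j\,\bar u_m.
\end{equation}
Indeed, each $\gamma(X,\cdot)$ is skew-symmetric for $h$, and $T(X,Y)=\gamma(Y,X)-\gamma(X,Y)$. So $D+\gamma$ is metric and torsion-free.

Define endomorphisms $G_Z$ of the complexified tangent space by $G_ZX=\gamma(X,Z)$, and put $\tau(Z)=\tr G_Z$. By \eqref{gamma},
$$G_{u_i}u_k=\frac12T_{ik}^mu_m,\qquad
G_{u_i}\bar u_k=\frac12\ov{T_{km}^i}\,u_m+\frac12T_{im}^k\,\bar u_m.$$
These formulas and their conjugates give
\begin{equation}\label{traces}
\tau(u_i)=-\eta_i,\qquad \tr(G_{u_i}G_{u_j})=\frac12S_{ij},\qquad
\tr(G_{\bar u_j}G_{u_i})=\frac12P_{i\bar j}-\frac14Q_{i\bar j}.
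\end{equation}
The first of them proves \eqref{div}.

The curvatures of the two connections are related by
\begin{align*}
R^\nabla(X,Y)Z={}&R^D(X,Y)Z+(D_X\gamma)(Y,Z)-(D_Y\gamma)(X,Z)\\
&+\gamma(X,\gamma(Y,Z))-\gamma(Y,\gamma(X,Z))+\gamma(T(X,Y),Z).
\end{align*}
Take the trace in $X$. Since $T(X,Y)=\gamma(Y,X)-G_YX$, the last two terms together contribute $-\tr(G_YG_Z)$. Thus
\begin{equation}\label{five}
\begin{aligned}
Ric(Y,Z)={}&\tr\big(R^D(\cdot,Y)Z\big)+\tr\big((D_{\cdot}\gamma)(Y,Z)\big)\\
&-(D_Y\tau)(Z)+\tau(\gamma(Y,Z))-\tr(G_YG_Z).
\end{aligned}
\end{equation}

First let $Y=u_i$ and $Z=u_j$. The first term of \eqref{five} vanishes, because $R^D$ has type $(1,1)$ and preserves $T^{1,0}M$. The second and fourth terms are skew-symmetric in $i,j$. The remaining terms are $\eta_{j,i}-\frac12S_{ij}$. Symmetrizing in $i,j$ gives \eqref{R20}.

Now let $Y=\bar u_j$ and $Z=u_i$. In holomorphic coordinates the first term is $-\partial_{\bar j}\Gamma_{ki}^k=\rho_{i\bar j}-\Phi_{i\bar j}$. By \eqref{gamma} and \eqref{traces}, the other four terms are, in order, the $(i,\bar j)$ components of
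$$-\frac12(\Psi+\Psi^*),\qquad \Phi,\qquad -\frac12(U+U^*),\qquad -\frac12P+\frac14Q.$$
Adding them and using \eqref{Xi}, we obtain
$$2Ric'=2\rho-\Xi-(\Psi^*+P)-U^*.$$
By \eqref{L}, $\Psi^*+P=L+\Phi^*$. This proves \eqref{R11}.
\end{proof}

\section{A divergence formula for the torsion}

In this section we apply $\partial$ to \eqref{R11} and pair the result with $\partial F$. All computations are local.

For a tensor $A=(A_{i\bar j})$, not necessarily Hermitian, set
\begin{equation}\label{dA}
(\partial A)_{ki\bar j}=A_{i\bar j,k}-A_{k\bar j,i}+T_{ki}^mA_{m\bar j}.
\end{equation}
In holomorphic coordinates this is $\partial_kA_{i\bar j}-\partial_iA_{k\bar j}$. We attach to $A$ a function and a vector field,
$$\mathcal D(A)=\frac12(\partial A)_{ki\bar j}\ov{T_{ki}^j},\qquad
V_A=A_{i\bar j}\ov{T_{ki}^j}\,u_k.$$
When $h$ is used in place of $A$, it stands for the tensor $(\delta_{ij})$. In coordinates, $\rho_{i\bar j}$ and $\Phi^*_{i\bar j}=\partial_i\ov{\eta_j}$ are both of the form $\partial_ib_{\bar j}$. Hence
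\begin{equation}\label{closed}
\mathcal D(\rho)=\mathcal D(\Phi^*)=0,\qquad \mathcal D(h)=\frac12|dF|^2.
\end{equation}

\begin{lem}\label{adj}
For every $A$ and every real function $\psi$,
\begin{align}
\dvg V_A&=\mathcal D(A)+\langle A,\Xi\rangle,\label{adjoint}\\
|V_A\psi|&\leq\frac12|A|\,|dF|\,|d\psi|.\label{bound}
\end{align}
\end{lem}

\begin{proof}
By \eqref{div} and \eqref{defs},
\begin{align*}
\dvg V_A&=A_{i\bar j,k}\ov{T_{ki}^j}+A_{i\bar j}\ov{T_{ki,\bar k}^j}-\eta_kA_{i\bar j}\ov{T_{ki}^j}\\
&=A_{i\bar j,k}\ov{T_{ki}^j}+\langle A,\Psi+U\rangle.
\end{align*}
By \eqref{dA}, $A_{i\bar j,k}\ov{T_{ki}^j}=\mathcal D(A)-\frac12\langle A,Q\rangle$. This proves \eqref{adjoint}.

For \eqref{bound}, choose the frame at the given point so that $u_k\psi=0$ for $k>1$. Then $|u_1\psi|^2=\frac12|d\psi|^2$. By skew-symmetry, $\sum_{i,j}|T_{1i}^j|^2\leq\frac12|dF|^2$. Now apply the Cauchy--Schwarz inequality.
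\end{proof}

Formula \eqref{adjoint} shows that $\sqrt{-1}\,\Xi_{i\bar j}\theta^i\wedge\ov{\theta^j}=-\partial^*\partial F$. Taking $A=h$, we get
\begin{equation}\label{first}
\dvg V_h=\frac12|dF|^2+\langle h,\Xi\rangle.
\end{equation}

It remains to treat the term $U^*$ in \eqref{R11}. Its derivative contains derivatives of the torsion which the Ricci tensor does not control. The next lemma shows that they drop out under \eqref{cond}.

\begin{lem}\label{key}
If $L=0$, then
$$\mathcal D(U^*)=-\frac12|S|^2-\langle Ric'',S\rangle.$$
\end{lem}

\begin{proof}
The form $\partial\bar\partial F$ is $\partial$-closed. In components,
$$\Theta_{jl\bar i\bar k,m}+\Theta_{lm\bar i\bar k,j}+\Theta_{mj\bar i\bar k,l}
+T_{mj}^p\Theta_{pl\bar i\bar k}+T_{jl}^p\Theta_{pm\bar i\bar k}+T_{lm}^p\Theta_{pj\bar i\bar k}=0.$$
Put $i=m$ and $k=l$, and sum. Each of the first five terms then contains $L$ or a derivative of $L$, so it vanishes. We are left with $T_{lm}^p\Theta_{pj\bar m\bar l}=0$ for all $j$. After conjugating and renaming indices, this becomes
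\begin{equation}\label{TT}
\Theta_{ki\bar j\bar m}\ov{T_{ki}^j}=0\qquad\text{for all }m.
\end{equation}

Now $U^*_{i\bar j}=\ov{T_{jm}^i}\,\eta_m$. By \eqref{dA} and \eqref{Theta},
\begin{align*}
(\partial U^*)_{ki\bar j}
&=\Big(\ov{T_{jm,\bar k}^i}-\ov{T_{jm,\bar i}^k}+T_{ki}^p\ov{T_{jm}^p}\Big)\eta_m
+\ov{T_{jm}^i}\,\eta_{m,k}-\ov{T_{jm}^k}\,\eta_{m,i}\\
&=\Theta_{ki\bar j\bar m}\,\eta_m+\ov{T_{jm}^i}\,\eta_{m,k}-\ov{T_{jm}^k}\,\eta_{m,i}.
\end{align*}
Contract with $\frac12\ov{T_{ki}^j}$. The first term vanishes by \eqref{TT}, and the other two give equal contributions. Therefore
$$\mathcal D(U^*)=\eta_{m,k}\,\ov{T_{ki}^jT_{jm}^i}=-\eta_{m,k}\,\ov{S_{km}}.$$
Since $S$ is symmetric, only the symmetric part of $\eta_{m,k}$ occurs. By \eqref{R20}, this part is $Ric''+\frac12S$.
\end{proof}

\begin{thm}\label{formula}
Let $(M,J,h)$ be a Hermitian manifold satisfying \eqref{cond}. Then
\begin{equation}\label{general}
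\dvg V_\Xi=|\Xi|^2+\frac12|S|^2+\langle Ric'',S\rangle-2\mathcal D(Ric').
\end{equation}
In particular, if $Ric=\lambda h$ with $\lambda$ constant, then
\begin{equation}\label{einstein}
\dvg V_\Xi=|\Xi|^2+\frac12|S|^2-\lambda|dF|^2.
\end{equation}
\end{thm}

\begin{proof}
Since $L=0$, formula \eqref{R11} reads $\Xi=2\rho-\Phi^*-U^*-2Ric'$. By \eqref{closed} and Lemma \ref{key},
$$\mathcal D(\Xi)=\frac12|S|^2+\langle Ric'',S\rangle-2\mathcal D(Ric').$$
Inserting this in \eqref{adjoint} with $A=\Xi$ gives \eqref{general}. If $Ric=\lambda h$, then $Ric''=0$ and $2\mathcal D(Ric')=\lambda|dF|^2$ by \eqref{closed}.
\end{proof}

Formula \eqref{einstein} is the identity \eqref{intro} of the introduction.

\section{Applications to compact manifolds}

In this section we integrate Theorem \ref{formula} over a compact manifold.

\begin{thm}\label{main}
Let $(M,J,h)$ be a compact Hermitian manifold which is pluriclosed, or more generally satisfies \eqref{cond}. If $h$ is Einstein and $s\leq0$, then $h$ is K\"ahler.
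\end{thm}

\begin{proof}
We have $Ric=\lambda h$ with $\lambda\leq0$. The three terms on the right of \eqref{einstein} are nonnegative, and their sum has integral zero. Hence $\Xi=0$. Integrating \eqref{first} now gives $\int_M|dF|^2dv=0$.
\end{proof}

\begin{rem}\label{sharp}
Both hypotheses are needed for every $n\geq3$.

(1) An even-dimensional compact semisimple Lie group has left-invariant complex structures compatible with its Killing metric \cite{Sam}. This metric is Einstein with $s>0$. It is pluriclosed, because $d^cF$ is a multiple of the Cartan 3-form. It is not K\"ahler, because $b_2=0$. The first example is $S^3\times S^3$. Its product with a suitably scaled $\mathbb{CP}^{n-3}$ gives an example in complex dimension $n$.

(2) L. Borisov, S. Salamon and J. Viaclovsky \cite{BSV} described non-K\"ahler orthogonal complex structures on flat 6-tori. Products with flat K\"ahler tori give examples for all $n\geq3$. They are balanced by \cite[Theorem 2.1]{FZ}. So \eqref{cond} cannot be replaced by the Gauduchon condition, or even by the balanced condition.
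\end{rem}

Recall that a generalized K\"ahler structure with metric $h$ consists of two orthogonal complex structures $J_\pm$ such that $d^c_+F_+=-d^c_-F_-$ and this 3-form is closed \cite{Gua}. Both Hermitian structures are then pluriclosed. Thus Theorem \ref{main} has the following consequence.

\begin{cor}
Let $(M,h)$ be a compact Einstein manifold of dimension $2n$ with $s\leq0$. Every generalized K\"ahler structure with metric $h$ is a pair of K\"ahler structures. If the holonomy group of $h$ is not conjugate to a subgroup of $U(n)$, then $h$ is not pluriclosed for any orthogonal complex structure.
\end{cor}

We now drop the Einstein condition. The norm of a real symmetric 2-tensor is its usual Riemannian norm.

\begin{thm}\label{quant}
Let $(M,J,h)$ be a compact Hermitian manifold satisfying \eqref{cond}.

(1) For every constant $\lambda<0$,
$$\int_M|dF|^2dv\leq\frac{1}{2|\lambda|}\int_M|Ric-\lambda h|^2dv.$$

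(2) The metric $h$ is K\"ahler if and only if $Ric$ is $J$-invariant and the 2-form $Ric(J\cdot,\cdot)$ is closed.
\end{thm}

\begin{proof}
(1) Put $E_{i\bar j}=Ric'_{i\bar j}-\lambda\delta_{ij}$. By \eqref{closed} and \eqref{adjoint},
$$2\int_M\mathcal D(Ric')dv=\lambda\int_M|dF|^2dv-2\int_M\langle E,\Xi\rangle dv.$$
Integrate \eqref{general}, take the real part, and complete the squares. We obtain
$$\int_M\Big(|\Xi+E|^2+\frac12|S+Ric''|^2-\lambda|dF|^2\Big)dv
=\int_M\Big(|E|^2+\frac12|Ric''|^2\Big)dv.$$
Since $|Ric-\lambda h|^2=2|E|^2+2|Ric''|^2$, the inequality follows.

(2) A K\"ahler metric has both properties. Conversely, they say that $Ric''=0$ and $\partial Ric'=0$. Integrating \eqref{general} gives $\Xi=0$, and integrating \eqref{first} gives $dF=0$.
\end{proof}

\begin{rem}
Minimizing over $\lambda$ in Theorem \ref{quant} (1) gives
$$\int_M|dF|^2dv\leq\int_Ms\,dv+\Big(2n\vol(M)\int_M|Ric|^2dv\Big)^{1/2}.$$
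By the Cauchy--Schwarz inequality, the right side vanishes exactly when $h$ is Einstein with $s\leq0$. The flat tori of Remark \ref{sharp} show that this inequality fails for general Hermitian metrics.
\end{rem}

\section{Applications to complete manifolds}

In this section we combine \eqref{einstein} and \eqref{first} with standard cut-off arguments. The first step bounds the torsion on a ball by the volume of a larger ball.

\begin{prop}
Let $(M,J,h)$ be a complete Hermitian manifold satisfying \eqref{cond} and $Ric=\lambda h$ with $\lambda\leq0$. For every compactly supported Lipschitz function $\psi\geq0$,
\begin{equation}\label{cacc}
\int_M\psi^2\Big(|\Xi|^2+\frac12|S|^2-\lambda|dF|^2\Big)dv\leq\int_M\psi\,|\Xi|\,|dF|\,|d\psi|\,dv.
\end{equation}
Moreover, for all $R,\ell>0$,
\begin{equation}\label{apriori}
\int_{B_R}|dF|^2dv\leq\frac{36n}{\ell^2}\vol(B_{R+\ell}).
\end{equation}
\end{prop}

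\begin{proof}
Multiply \eqref{einstein} by $\psi^2$, integrate by parts, and use \eqref{bound}. This gives \eqref{cacc}. By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{cacc2}
\int_M\psi^2|\Xi|^2dv\leq\int_M|d\psi|^2|dF|^2dv.
\end{equation}

Choose a Lipschitz function $0\leq\chi\leq1$ which equals $1$ on $B_R$, vanishes outside $B_{R+\ell}$, and satisfies $|d\chi|\leq1/\ell$. Put
$$I=\int_M\chi^2|dF|^2dv,\qquad v=\vol(B_{R+\ell}).$$
Taking $\psi=\chi^2$ in \eqref{cacc2} gives $\int_M\chi^4|\Xi|^2dv\leq4I/\ell^2$. Next multiply \eqref{first} by $\chi^2$ and integrate. The tensor $(\delta_{ij})$ has norm $\sqrt n$, so \eqref{bound} yields
$$\frac I2\leq\sqrt n\int_M\chi\,|dF|\,|d\chi|\,dv+\sqrt n\int_M\chi^2|\Xi|\,dv\leq\frac{3\sqrt{nvI}}{\ell}.$$
This proves \eqref{apriori}.
\end{proof}

\begin{thm}\label{complete}
Let $(M,J,h)$ be a complete Hermitian manifold of real dimension $2n$ which satisfies \eqref{cond} and $Ric=\lambda h$. Then $h$ is K\"ahler in each of the following cases.

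(1) $\lambda<0$ and $n\leq8$.

(2) $\lambda<0$ and $\vol(B_R)=O(e^{aR})$ for some $a<4\sqrt{-\lambda}$.

(3) $\lambda=0$ and $\vol(B_R)=O(R^4)$.
\end{thm}

\begin{proof}
(1) By Bishop's volume comparison theorem, $\vol(B_R)=O(e^{aR})$ with $a=\sqrt{-(2n-1)\lambda}$. Since $2n-1<16$, this case follows from (2).

(2) Choose $b>0$ with $a/2<b<2\sqrt{-\lambda}$, and let $r$ be the distance from the centre of the balls $B_R$. By \eqref{apriori} with $\ell=1$, the integral
$$I=\int_Me^{-2br}|dF|^2dv$$
is finite. The integrand on the right of \eqref{cacc} is at most $\psi^2|\Xi|^2+\frac14|d\psi|^2|dF|^2$. Hence
$$-4\lambda\int_M\psi^2|dF|^2dv\leq\int_M|d\psi|^2|dF|^2dv.$$
Take $\psi=\max(e^{-br}-e^{-bR},0)$ and let $R\to\infty$. We get $-4\lambda I\leq b^2I$. Since $b^2<-4\lambda$, it follows that $I=0$.

(3) By \eqref{apriori} with $\ell=R$, there is a constant $C$ such that $\int_{B_{2R}}|dF|^2dv\leq CR^2$ for all $R\geq1$. Take $0\leq\psi\leq1$ equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|d\psi|\leq1/R$. Then \eqref{cacc2} shows that $\int_M|\Xi|^2dv\leq C$. Returning to \eqref{cacc}, we find
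$$\int_{B_R}\Big(|\Xi|^2+\frac12|S|^2\Big)dv\leq\Big(C\int_{M\setminus B_R}|\Xi|^2dv\Big)^{1/2}.$$
The right side tends to zero as $R\to\infty$. So $\Xi=0$ and $S=0$. By \eqref{R20}, \eqref{Xi} and \eqref{L}, we then have
\begin{equation}\label{ode}
\eta_{i,j}+\eta_{j,i}=0,\qquad \Phi=P+\frac12Q-U.
\end{equation}

We claim that $\eta=0$. Put $f=\eta_i\ov{\eta_i}$ and $W=\ov{\eta_k}\,u_k$. By the first equation in \eqref{ode},
$$Wf=\eta_{i,k}\,\ov{\eta_i}\,\ov{\eta_k}+\ov{\Phi_{i\bar k}\ov{\eta_i}\,\eta_k}=\ov{\Phi_{i\bar k}\ov{\eta_i}\,\eta_k}.$$
From \eqref{defs} we have $U_{i\bar k}\ov{\eta_i}=0$, $P_{i\bar k}\ov{\eta_i}\,\eta_k=|U|^2$ and $\tr U=f$. Since $Q\geq0$, the second equation in \eqref{ode} shows that $Wf$ is real and
$$Wf\geq|U|^2\geq\frac{f^2}{n}.$$
On the set $\{f>0\}$, the real vector field $X=(W+\ov W)/\sqrt{2f}$ has length one and satisfies $Xf\geq\frac{\sqrt2}{n}f^{3/2}$. In particular $f$ increases along the integral curves of $X$. Since $M$ is complete, these curves exist for all positive time. But the differential inequality forces $f$ to become infinite in finite time. Hence $\{f>0\}$ is empty, as claimed.

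Thus $\Phi=U=0$. Taking the trace of the second equation in \eqref{ode} gives $\frac32|dF|^2=0$.
\end{proof}

\begin{rem}
By cases (2) and (3), Theorem \ref{main} holds in every dimension for complete metrics of finite volume. The restriction $n\leq8$ in case (1) comes only from Bishop's estimate, and we do not know whether it is necessary.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{ADM} V. Apostolov, T. Dr\u aghici and A. Moroianu, A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues, Internat. J. Math. 12 (2001), 769--789.

\bibitem{BSV} L. Borisov, S. Salamon and J. Viaclovsky, Twistor geometry and warped product orthogonal complex structures, Duke Math. J. 156 (2011), 125--166.

\bibitem{DM} A. Derdzinski and G. Maschler, A moduli curve for compact conformally-Einstein K\"ahler manifolds, Compos. Math. 141 (2005), 1029--1080.

\bibitem{FZ} J. Fu and X. Zhou, Scalar curvatures in almost Hermitian geometry and some applications, arXiv:1901.10130.

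\bibitem{Gau} P. Gauduchon, Complex structures on compact conformal manifolds of negative type, in: Complex Analysis and Geometry (Trento, 1993), Dekker, 1996, 201--212.

\bibitem{Gol} S. I. Goldberg, Integrability of almost Kaehler manifolds, Proc. Amer. Math. Soc. 21 (1969), 96--100.

\bibitem{Gua} M. Gualtieri, Generalized K\"ahler geometry, Comm. Math. Phys. 331 (2014), 297--331.

\bibitem{HeL} L. Hern\'andez-Lamoneda, Curvature vs. almost Hermitian structures, Geom. Dedicata 79 (2000), 205--218.

\bibitem{LS} R. A. Lafuente and J. Stanfield, Hermitian manifolds with flat Gauduchon connections, arXiv:2204.08170.

\bibitem{LeB} C. LeBrun, Einstein metrics on complex surfaces, in: Geometry and Physics (Aarhus, 1995), Dekker, 1997, 167--176.

\bibitem{LY} K. Liu and X. Yang, Ricci curvatures on Hermitian manifolds, Trans. Amer. Math. Soc. 369 (2017), 5157--5196.

\bibitem{MMP} F. Madani, A. Moroianu and M. Pilca, Conformally related K\"ahler metrics and the holonomy of lcK manifolds, J. Eur. Math. Soc. 22 (2020), 119--149.

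\bibitem{Sam} H. Samelson, A class of complex-analytic manifolds, Portugaliae Math. 12 (1953), 129--132.

\bibitem{Sek} K. Sekigawa, On some compact Einstein almost K\"ahler manifolds, J. Math. Soc. Japan 39 (1987), 677--684.

\bibitem{WZ} Q. Wang and F. Zheng, Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler, arXiv:2612.20899.

\bibitem{YZ} B. Yang and F. Zheng, On curvature tensors of Hermitian manifolds, Comm. Anal. Geom. 26 (2018), 1195--1222.

\end{thebibliography}

\end{document}
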